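\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bK}{\boldsymbol K}
\newcommand{\df}{\textbf}
\DeclareMathOperator{\matco}{matco}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\spann}{span}

\title{Duality and separation for bilinear matrix inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
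The duality of Klep, McCullough and \v Strekelj between $\Gamma$-convex sets and $\Gamma$-operator systems assumes that the operator system is semi-finite and that the set is the preimage of a closed matrix convex hull. This article studies when these hypotheses can be removed. For $\Gamma=(x_1,\dots,x_g,q)$, with $g\ge2$ and $q$ a nonzero real quadratic form, the duality is shown to hold without hypotheses exactly when $g=2$ and $q$ is indefinite. Next, for $xy$-convexity, the operator system of a pair $(X,Y)$ is recovered from its dual if and only if $i(XY-YX)$ is zero or indefinite. A closed and bounded $xy$-convex set is recovered from its dual if it is closed under complex conjugation or if its first level is connected. An Effros--Winkler separation theorem follows, as does the transfer of polynomial inequalities from matrix to operator solutions of a bilinear matrix inequality in two variables.
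\end{abstract}

\maketitle

\section{Introduction}

A compact convex set is determined by the affine functions on it. In noncommutative convexity this principle becomes the Effros--Winkler separation theorem \cite{EW} and the Webster--Winkler duality between matrix convex sets and operator systems \cite{WW}. Many constraints in systems engineering, however, are convex only in each variable separately. The basic example is the bilinear matrix inequality (BMI)
\begin{equation}\label{e:BMI}
 L(x,y)=L_0+L_1x+L_2y+L_3xy+L_3^*yx\succeq0,
\end{equation}
where $L_0,L_1,L_2$ are self-adjoint matrices. The theory of $\Gamma$-convexity \cite{JKMMP,KMS} was developed to treat such constraints. Its matricial separation and duality theorems carry hypotheses with no counterpart in the matrix convex case. We remove them in the bilinear setting, and we show that the other standard types of partial convexity do not allow this.

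Subsection~\ref{ss:prelim} fixes terminology, Subsection~\ref{ss:known} reviews earlier work, and Subsection~\ref{ss:main} states the results.

\subsection{Preliminaries on $\Gamma$-convexity}\label{ss:prelim}
Let $\Gamma=(\gamma_1,\dots,\gamma_r)$ be a tuple of symmetric free polynomials in $g$ symmetric variables, with $\gamma_j=x_j$ for $j\le g$, and put $\gamma_0=1$. All tuples consist of bounded self-adjoint operators. Inner products are linear in the first slot, and $\re T=(T+T^*)/2$.

A tuple $X$ and an isometry $V$ form a \df{$\Gamma$-pair} if $V^*\Gamma(X)V=\Gamma(V^*XV)$. A nonempty graded set $\bK=(K_n)_n$ of matrix tuples is \df{$\Gamma$-convex} if it is closed under direct sums and contains $V^*XV$ for every $\Gamma$-pair $(X,V)$ with $X\in\bK$. \df{Closed} means closed at each level, and \df{bounded} means uniformly bounded. A \df{$\Gamma$-pencil} is a polynomial $\sum_{j=0}^rL_j\gamma_j$ with self-adjoint matrix coefficients. It is \df{monic} if $L_0=I$.

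The \df{$\Gamma$-operator system} of a tuple $A$ is $\cR_A=\spann\{\gamma_0(A),\dots,\gamma_r(A)\}$. Its dual is the closed and bounded $\Gamma$-convex set $W^\Gamma(A)$ of those matrix tuples $X$ for which $\gamma_j(A)\mapsto\gamma_j(X)$ defines a unital completely positive (ucp) map on $\cR_A$. The dual of a closed and bounded $\Gamma$-convex set $\bK$ is $\widehat{\bK}=\cR_{A_{\bK}}$, where $A_{\bK}=\bigoplus_{X\in\bK}X$.

\begin{definition}
The set $\bK$ is \df{reflexive} if it equals $\bK^{**}:=W^\Gamma(A_{\bK})$. The system $\cR_A$ is \df{reflexive} if the map
\[
 \tau_A:\cR_A\to\widehat{W^\Gamma(A)},\qquad \gamma_j(A)\mapsto\bigoplus_{X\in W^\Gamma(A)}\gamma_j(X),
\]
is a complete order isomorphism. In that case it is an isomorphism of $\Gamma$-operator systems in the sense of \cite{KMS}.
\end{definition}

Two tuples are of particular interest:
\[
 \Gamma_\C=(x,y,xy+yx,i(xy-yx)),\qquad \Gamma_\R=(x,y,xy+yx).
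\]
Convexity with respect to $\Gamma_\C$ is called \df{$xy$-convexity}, and its pencils are those of \eqref{e:BMI}. The $\Gamma_\R$-pencils are those with $L_3=L_3^*$.

\subsection{Separation and duality}\label{ss:known}
Write $\matco$ for the matrix convex hull. By \cite[Proposition 2.2]{JKMMP}, each $\Gamma$-convex set satisfies
\begin{equation}\label{e:hull}
 \bK=\Gamma^{-1}(\matco\Gamma(\bK)).
\end{equation}
Jury, Klep, Mancuso, McCullough and Pascoe deduce separation by $\Gamma$-pencils under the assumption that $\matco\Gamma(\bK)$ is closed \cite[Theorem 1.4]{JKMMP}. They avoid this assumption only after adding a level of operators. The duality theorem of Klep, McCullough and \v Strekelj reads as follows.

\begin{theorem}[{\cite[\S2.3]{KMS}}]\label{t:KMS}\mbox{}
\begin{enumerate}[label=\rm(\alph*)]
\item If $A$ is semi-finite, that is, a countable direct sum of matrix tuples, and $\gamma_0(A),\dots,\gamma_r(A)$ are linearly independent, then $\cR_A$ is reflexive.
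\item If $\Gamma(0)=0$, and $\bK$ is a closed and bounded $\Gamma$-convex set with $0\in K_1$ and $\bK=\Gamma^{-1}(\overline{\matco}\,\Gamma(\bK))$, then $\bK$ is reflexive.
\end{enumerate}
\end{theorem}

The last hypothesis in (b) is in fact equivalent to the conclusion (Lemma~\ref{l:bidual}), so the issue is which sets satisfy it. More recently, \v Strekelj proved commutative dualities for partially convex and biaffinely convex sets \cite{S1,S2}. In the latter, separation is part of the definition. Pascoe \cite{Pas} studies hulls and convex functions for $\Gamma_\R$ among other tuples, and \cite{IVW} applies $\Gamma$-convexity to hereditary quadratics.

\subsection{Main results and guide to the paper}\label{ss:main}

\subsubsection{Duality without hypotheses}
A \df{real quadratic form} is a free polynomial $q=\sum q_{ij}x_ix_j$ whose coefficient matrix is real and symmetric.

\begin{theorem}\label{t:A}
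Let $g\ge2$ and $\Gamma=(x_1,\dots,x_g,q)$, where $q$ is a nonzero real quadratic form. The following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item Every $\Gamma$-operator system is reflexive.
\item Every closed and bounded $\Gamma$-convex set is reflexive.
\item $g=2$ and $q$ is indefinite.
\end{enumerate}
\end{theorem}

In case (iii), a linear change of variables turns $\Gamma$ into $\Gamma_\R$. For $\Gamma_\C$ an obstruction appears.

\begin{theorem}[\textbf{Duality for $xy$-convex sets}]\label{t:B}
Let $\Gamma=\Gamma_\C$.
\begin{enumerate}[label=\rm(\alph*)]
\item For any pair $A$, the system $\cR_A$ is reflexive if and only if $i(A_1A_2-A_2A_1)$ is zero or indefinite.
\item Let $\bK$ be a closed and bounded $xy$-convex set. Every irreducible pair of size at least two in $\bK^{**}$ lies in $\bK$. If $K_1$ is connected, or if $\bK$ is closed under entrywise complex conjugation, then $\bK$ is reflexive.
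\end{enumerate}
\end{theorem}

Thus $\cR_A$ fails to be reflexive precisely when $A_1+iA_2$ or its adjoint is hyponormal but not normal. This cannot happen if $A_1$ and $A_2$ have real matrices in some orthonormal basis, since conjugation then reverses the sign of $i(A_1A_2-A_2A_1)$. So for real data both halves of Theorem~\ref{t:KMS} hold with no hypotheses.

One case is not settled here. It is that of an $xy$-convex set which is not closed under conjugation and whose first level is disconnected. Only scalar points can then be missing; see Remark~\ref{r:open}.

\subsubsection{Consequences for bilinear matrix inequalities}

\begin{corollary}\label{c:sep}
Let $\bK$ be closed and bounded, with $0\in K_1$. Suppose that $\bK$ is $\Gamma_\R$-convex, or that it is $\Gamma_\C$-convex and either is closed under conjugation or has connected first level. For each $\ell\times\ell$ pair $Z\notin K_\ell$ there is a monic pencil $L$ of size $\ell$, for the same $\Gamma$, with $L\succeq0$ on $\bK$ and $L(Z)\not\succeq0$.
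\end{corollary}

\begin{corollary}\label{c:op}
Suppose \eqref{e:BMI} has a noncommuting matrix solution, as it does when $L$ is monic. If a symmetric matrix-valued free polynomial is positive semidefinite at all matrix solutions of \eqref{e:BMI}, then it is positive semidefinite at all bounded operator solutions.
\end{corollary}

Some hypothesis is needed in Corollary~\ref{c:op}. The matrix solutions of $i(xy-yx)\succeq0$ commute, whereas its operator solutions need not. Transfer principles of this kind, for other relations, are studied in \cite{Lo}.

\subsubsection{Sharpness}

\begin{theorem}\label{t:C}
Suppose the span of $\gamma_0,\dots,\gamma_r$ contains a real quadratic form that is semidefinite and nonzero on some two-dimensional subspace of $\R^g$. Then:
\begin{enumerate}[label=\rm(\alph*)]
\item there is a real tuple $A$ for which $\cR_A$ is not reflexive;
\item there is a closed and bounded $\Gamma$-convex set that is not reflexive, although it contains $0$, is closed under conjugation and has convex first level.
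\end{enumerate}
\end{theorem}

Theorem~\ref{t:C} covers $(x,y,y^2)$, $(x,y,x^2,y^2)$ and BMIs in three or more variables.

Section~\ref{s:bidual} collects two lemmas. Section~\ref{s:pert} contains the main tool: a pair can be perturbed, along the graph of $\Gamma$, into the interior of a matrix range unless it has a scalar representation of a special kind. The two halves of the duality are deduced in Sections~\ref{s:sys} and~\ref{s:sets}. Section~\ref{s:fail} proves Theorem~\ref{t:C} and completes the proof of Theorem~\ref{t:A}.

\section{Biduals and linear relations}\label{s:bidual}

We use the Effros--Winkler theorem in the form of \cite[Proposition 6.4]{HM}. An $\ell\times\ell$ tuple outside a closed matrix convex set containing $0$ violates some monic linear matrix inequality of size $\ell$ that holds on the set.

\begin{lemma}\label{l:bidual}
Let $\Gamma$ be arbitrary.
\begin{enumerate}[label=\rm(\alph*)]
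\item The map $\tau_A$ is well defined, ucp and onto. The system $\cR_A$ is reflexive if and only if every $\Gamma$-pencil that is positive semidefinite on $W^\Gamma(A)$ is positive semidefinite at $A$.
\item The images of $\Gamma(A_{\bK})$ under matrix-valued ucp maps form the set $\overline{\matco}\,\Gamma(\bK)$. Hence $\bK^{**}=\Gamma^{-1}(\overline{\matco}\,\Gamma(\bK))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $\tau_A$ is a direct sum of ucp maps and that the self-adjoint matrices over $\cR_A$ are the values of $\Gamma$-pencils at $A$. The stated condition says that $\tau_A$ reflects positivity at every matrix level, which also forces injectivity.

In (b), the images form a closed matrix convex set containing $\Gamma(\bK)$. If $Z\notin\overline{\matco}\,\Gamma(\bK)$, the Effros--Winkler theorem, applied after a translation, gives a linear pencil that is positive semidefinite on $\Gamma(\bK)$ but not at $Z$. This pencil is positive semidefinite at $\Gamma(A_{\bK})$, so $Z$ is not a ucp image of that tuple.
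\end{proof}

\begin{lemma}\label{l:rel}
Suppose $XY\ne YX$ and
\[
 \alpha_0+\alpha_1X+\alpha_2Y+cXY+\bar cYX=0,
\]
where $\alpha_j\in\R$ and $c\in\C$ are not all zero. Then $c$ is real and nonzero, and the relation is unique up to a scalar factor. Moreover, there are $x_0,y_0\in\R$ such that the relation says that $\re\big((X-x_0)(Y-y_0)\big)$ is a scalar, and both $(X-x_0)^2$ and $(Y-y_0)^2$ commute with $X$ and $Y$.
\end{lemma}

\begin{proof}
If $S=S^*$ and $[S,[S,T]]=0$, then $e^{itS}Te^{-itS}=T+it[S,T]$ is bounded in $t$, so $[S,T]=0$. This is the self-adjoint case of the Kleinecke--Shirokov theorem.

Let $\Delta=[X,Y]$. Clearly $c\ne0$. Suppose $\re c=0$. Then $\Delta$ is a multiple of $S=\alpha_0+\alpha_1X+\alpha_2Y$. If $S$ is a scalar, then $[X,\Delta]=0$. Otherwise $[S,X]$ or $[S,Y]$ is a nonzero multiple of $\Delta$, and it commutes with $S$. In either case $\Delta=0$, a contradiction.

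Thus $\re c\neq0$, and after translating $X$ and $Y$ we may assume that $cXY+\bar cYX$ is a scalar. Taking the commutator with $X$ gives $cX\Delta+\bar c\Delta X=0$. The Fuglede--Putnam theorem \cite{Pu} yields $\bar cX\Delta+c\Delta X=0$. If $c$ is not real, then $c^2\ne\bar c^2$, so $X\Delta=\Delta X=0$ and again $\Delta=0$.

Hence $c$ is real and $XY+YX$ is a scalar. It follows that $X^2$ commutes with $Y$ and that $Y^2$ commutes with $X$. Finally, two independent relations would have a nontrivial combination with $c=0$.
\end{proof}

In Sections~\ref{s:pert}--\ref{s:sets}, $\F$ is $\R$ or $\C$ and $\Gamma=\Gamma_\F$. A pair $A$ is \df{degenerate} if $\gamma_0(A),\dots,\gamma_r(A)$ are linearly dependent. By Lemma~\ref{l:rel}, the image of an irreducible representation of $C^*(A)$ is then spanned by the images of $1,A_1,A_2,A_1A_2$. Therefore
\begin{equation}\label{e:deg}
 \text{if $A$ is degenerate, the irreducible representations of $C^*(A)$ have dimension $\le2$.}
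\end{equation}
All $C^*$-algebras here are unital. We will also use repeatedly that an isometry whose range reduces $X$, or reduces $Y$, forms a $\Gamma$-pair with $(X,Y)$.

\section{Perturbation into the interior}\label{s:pert}

Fix a nondegenerate pair $A$. Put $X\bullet Y=XY$ if $\F=\C$ and $X\bullet Y=\re(XY)$ if $\F=\R$. We identify $\Gamma(X,Y)$ with $(X,Y,X\bullet Y)$. For a $C^*$-algebra $\cA$, let $\cA_\C=\cA$ and let $\cA_\R$ be its self-adjoint part. Define
\[
 J(\cA)=\{(\varphi(A_1),\varphi(A_2),\varphi(A_1\bullet A_2))\mid\varphi:\cR_A\to\cA\text{ ucp}\}\subseteq\cA_\R\times\cA_\R\times\cA_\F .
\]
This set is convex. By nondegeneracy, $\Omega=J(\C)\subseteq\R^2\times\F$ has an interior point $\omega_0$, which we fix.

The point $\omega_01$ lies in the norm interior of $J(\cA)$ for every $\cA$. Indeed, suppose the states $\rho_\pm$ give the points $\omega_0\pm\delta e$, where $e$ is a real coordinate vector, and let $H\in\cA$ be a self-adjoint contraction. Then the ucp map $\rho_+(\cdot)\frac{1+H}2+\rho_-(\cdot)\frac{1-H}2$ gives $\omega_01+\delta He$. Now average over $e$.

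\begin{definition}
A pair $(X,Y)$ in $\cA$ is \df{strict} if $\Gamma(X,Y)\in\intr J(\cA)$. A point $s\in\R^2$ is \df{critical} if
\[
 \re\big(c(A_1-s_1)(A_2-s_2)\big)\succeq0\quad\text{for some }c\in\F\text{ with }|c|=1.
\]
\end{definition}

\begin{theorem}\label{t:pert}
Let $\cA=C^*(X,Y)$ and suppose $\Gamma(X,Y)\in J(\cA)$. If there is no character $\chi$ of $\cA$ for which $(\chi(X),\chi(Y))$ is critical, then $(X,Y)$ is a norm limit of strict pairs in $\cA$.
\end{theorem}

For the proof, suppose $(X,Y)$ is not such a limit. We will produce a character with $(\chi(X),\chi(Y))$ critical. When $\F=\R$, every functional $f$ below is Hermitian. Thus $\re f$ annihilates skew-adjoint elements, and we calculate modulo these.

\subsection{Step 1: a separating functional}
Let $(X',Y')$ be any pair in $\cA$ with $\Gamma(X',Y')\in J(\cA)$ that is not a limit of strict pairs. For a completely positive map $\psi:\cR_A\to\cA$, set
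\[
 \Lambda(\psi)=\psi(A_1\bullet A_2)-X'\psi(A_2)-\psi(A_1)Y'+X'\psi(1)Y'.
\]
Denote by $\varphi$ and $\varphi'$ the ucp maps that give $\Gamma(X,Y)$ and $\Gamma(X',Y')$. For $V\in\cA$,
\begin{equation}\label{e:kraus}
 \Lambda(V^*\varphi V)=(XV-VX')^*(YV-VY').
\end{equation}
The same formula holds for $\varphi'$, with $(X',Y')$ in place of $(X,Y)$.

For unital $\psi$ corresponding to $Z\in J(\cA)$ we have $\Lambda(\psi)=Z_3-X'Z_2-Z_1Y'+X'Y'$. This is an open affine map of $Z$ into $\cA_\F$. If it vanished at some $Z\in\intr J(\cA)$, then
\[
 \Gamma\big((1-t)X'+tZ_1,\,(1-t)Y'+tZ_2\big)=(1-t)\Gamma(X',Y')+tZ+O(t^2).
\]
The convex set $J(\cA)$ contains a ball of radius proportional to $t$ about $(1-t)\Gamma(X',Y')+tZ$. These pairs would therefore be strict for small $t>0$, contrary to assumption. By the Hahn--Banach theorem there is a nonzero $f\in\cA^*$ such that
\begin{equation}\label{e:cert}
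 \re f(\Lambda(\psi))\ge0
\end{equation}
for all ucp maps $\psi$.

In fact \eqref{e:cert} holds for every completely positive $\psi$. To see this, apply it to the ucp map $t\psi+S\varphi'S$, where $S=(1-t\psi(1))^{1/2}$. By \eqref{e:kraus}, $\Lambda(S\varphi'S)=[X',S]^*[Y',S]=O(t^2)$. Divide by $t$ and let $t\to0$.

For $\omega=(x,y,z)\in\Omega$ and self-adjoint $P\in\cA$, put
\[
 N_\omega(P)=\re f\big((z-xy)P+(X'-x)P(Y'-y)\big).
\]
Taking $\psi=\rho(\cdot)P$ in \eqref{e:cert}, with $\rho$ a state, shows that $N_\omega(P)\ge0$ for $P\succeq0$. Choose $\delta>0$ so that $\omega_0+(0,0,\zeta)\in\Omega$ for all $\zeta\in\F$ with $|\zeta|\le\delta$. Then $\delta|f(P)|\le N_{\omega_0}(P)$ for $P\succeq0$, and hence
\begin{equation}\label{e:bound}
 \|f\|\le 4\delta^{-1}N_{\omega_0}(1).
\end{equation}
We normalize $f$ so that $N_{\omega_0}(1)=1$.

\subsection{Step 2: alternating averages}
For self-adjoint $S\in\cA$, consider the ucp map
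\[
 \theta_S(T)=\cos(tS)\,T\cos(tS)+\sin(tS)\,T\sin(tS).
\]
It is a bimodule map over $C^*(S)$. Therefore $\theta_X$ sends $\Gamma(X,Y)$ to $\Gamma(X,\theta_X(Y))$, and symmetrically for $\theta_Y$.

Fix $m$ and perform $2m$ such steps, using alternately the current first and the current second coordinate. The result is a pair $(X_t,Y_t)$, tending to $(X,Y)$ as $t\to0$, with
\[
 \Gamma(X_t,Y_t)=\sum_{\epsilon\in\{0,1\}^{2m}}V_\epsilon^*\Gamma(X,Y)V_\epsilon\in J(\cA),\qquad\sum_\epsilon V_\epsilon^*V_\epsilon=1.
\]
Here $V_\epsilon$ is a product of $2m$ factors, the $k$th being a sine if $\epsilon_k=1$ and a cosine otherwise. With $|\epsilon|=\sum\epsilon_k$, we have the norm limit
\[
 t^{-|\epsilon|}V_\epsilon\longrightarrow X^{\epsilon_1}Y^{\epsilon_2}\cdots X^{\epsilon_{2m-1}}Y^{\epsilon_{2m}}\qquad(t\to0).
\]
Every word of length at most $m$ occurs among these limits.

For small $t$, the pair $(X_t,Y_t)$ is not a limit of strict pairs. Step 1 with $(X',Y')=(X_t,Y_t)$ gives a normalized functional $f_t$. Since $\Lambda(\sum_\epsilon V_\epsilon^*\varphi V_\epsilon)=0$, each of the nonnegative numbers $\re f_t(\Lambda(V_\epsilon^*\varphi V_\epsilon))$ is zero. By \eqref{e:bound}, the $f_t$ have a weak$^*$ cluster point $f$ as $t\to0$.

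From now on $N_\omega$ is formed with $(X',Y')=(X,Y)$. The cluster point satisfies
\begin{equation}\label{e:N}
 N_\omega(P)\ge0\quad(\omega\in\Omega,\ P\succeq0),\qquad N_{\omega_0}(1)=1.
\end{equation}
By \eqref{e:kraus}, the Hermitian form
\[
 B(V)=\re f\big([X,V]^*[Y,V]\big)
\]
is nonnegative on $\cA$ and vanishes on the words of length at most $m$.

The functionals with these properties form nonempty weak$^*$ compact sets, which decrease with $m$. Take $f$ in their intersection. The null set of a bounded nonnegative Hermitian form is a closed subspace, so $B\equiv0$. Thus the set $\mathfrak F$ of functionals satisfying \eqref{e:N} and $B\equiv0$ is nonempty, convex and weak$^*$ compact.

\subsection{Step 3: reduction to a character}
Let $f$ be an extreme point of $\mathfrak F$, extended normally to $\cA^{**}$. Condition \eqref{e:N} persists on $\cA^{**}$. So does $B\equiv0$, by polarization and separate weak$^*$ continuity of multiplication.

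If $e$ is a central projection, then $f(e\,\cdot)$ satisfies the same conditions apart from the normalization. By \eqref{e:bound}, it is a nonnegative multiple of an element of $\mathfrak F$. The same is true of $f((1-e)\,\cdot)$, and extremality forces one of the two to vanish. Hence the central support of $f$ is a minimal central projection. Cutting down by it, we regard $f$ as a normal functional on a factor $\cM$ generated by $X$ and $Y$.

Define Hermitian normal functionals $f_0,\dots,f_r$ by their values at self-adjoint $P$:
\begin{gather*}
 f_0(P)=\re f(XPY),\qquad f_1(P)=-\re f(PY),\qquad f_2(P)=-\re f(XP),\\
 f_3(P)=\tfrac12\re f(P),\qquad f_4(P)=\tfrac12\im f(P).
\end{gather*}
The last one is omitted if $\F=\R$. Then $B(V)=\sum_jf_j(V^*\gamma_j(X,Y)V)$. By polarization, the row $\gamma=(\gamma_j(X,Y))_{j=0}^r$ belongs to
\[
 \mathcal N=\Big\{n\in\cM^{1\times(r+1)}\ \Big|\ \sum_jf_j(Wn_jV)=0\text{ for all }V,W\in\cM\Big\}.
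\]

We now use a standard argument from the theory of elementary operators; compare \cite{Ma}. Being a weak$^*$ closed left module, $\mathcal N$ equals $\cM^{1\times(r+1)}\Pi$ for a unique projection $\Pi\in M_{r+1}(\cM)$. Since $\mathcal N$ is invariant under conjugation by unitaries of $\cM$, the entries of $\Pi$ are central, hence scalar. The rows of $\Pi$ lie in $\mathcal N$, so $\sum_j\Pi_{ij}f_j=0$ for each $i$. Together with $\gamma=\gamma\Pi$, this gives
\begin{equation}\label{e:LP}
 \sum_jf_j(P)\,\gamma_j(X,Y)=0\qquad\text{for every self-adjoint }P\in\cM.
\end{equation}
For $P=1$ this relation is nontrivial, because $N_{\omega_0}(1)=1$ is a linear combination of the numbers $f_j(1)$.

Suppose $XY\ne YX$ in $\cM$. By Lemma~\ref{l:rel}, $f(P)$ is real and the relation \eqref{e:LP} is $f(P)$ times one fixed relation
\[
 \re\big((X-x_0)(Y-y_0)\big)-\alpha=0.
\]
Moreover, $(X-x_0)^2$ is a nonzero scalar. Comparing the coefficients of $Y$ gives $\re f((X-x_0)P)=0$. The choice $P=X-x_0$ yields $f(1)=0$. The relation for $P=1$ is then trivial, a contradiction.

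Therefore $\cM=\C$, and $f=c\chi$ for a character $\chi$ of $\cA$ and a nonzero $c\in\F$. With $s=(\chi(X),\chi(Y))$, condition \eqref{e:N} reads
\[
 \re\big(c(z-s_2x-s_1y+s_1s_2)\big)\ge0\qquad\text{for all }(x,y,z)\in\Omega.
\]
This says that $s$ is critical, and Theorem~\ref{t:pert} is proved.\qed

\section{Duality for operator systems}\label{s:sys}

We first split off the critical part of the spectrum. The argument is in the spirit of the absolute continuity theorems for semidefinite commutators \cite{Pu}.

\begin{lemma}\label{l:split}
Let $A=(X,Y)$ act on $\mathcal H$, and let $E$ be the spectral measure of $X$. Suppose $\F=\R$ or $i[X,Y]$ is indefinite. Let $\Sigma$ be the set of $\lambda\in\sigma(X)$ such that $(\lambda,\mu)$ is critical for some $|\mu|\le\|Y\|$. Then $\Sigma$ is compact, $E(\Sigma)\mathcal H$ reduces $Y$, and $X$ and $Y$ commute on this subspace.
\end{lemma}

\begin{proof}
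By hypothesis, the constant $c$ of a critical point is never purely imaginary. Hence $\Sigma=\Sigma_+\cup\Sigma_-$, where the compact set $\Sigma_\pm$ corresponds to $\pm\re c>0$. Let $\Delta=[X,Y]$. We show that $\Delta E(\Sigma_+)=0$. The case of $\Sigma_-$ follows on replacing $Y$ by $-Y$.

For each $\lambda\in\Sigma_+$, fix $\mu_\lambda$ and $c_\lambda$ as in the definition, so that
\[
 0\preceq Q_\lambda:=\re\big(c_\lambda(X-\lambda)(Y-\mu_\lambda)\big)=\tfrac12c_\lambda\Delta+(\re c_\lambda)(Y-\mu_\lambda)(X-\lambda).
\]
There is then a constant $M$, depending only on $\|X\|$ and $\|Y\|$, with
\begin{equation}\label{e:Delta}
 \|\Delta v\|\le M\big(\langle Q_\lambda v,v\rangle^{1/2}+\|(X-\lambda)v\|\big)\qquad(v\in\mathcal H).
\end{equation}
In particular, $\Delta v=0$ if $Xv=\lambda v$.

Next recall Lyapunov's argument. Suppose $S\succeq0$ is injective, $T=T^*$, $\re c>0$ and $\re(cST)\succeq0$. Then $T\succeq0$, because $\langle Te^{-t\bar cS}v,e^{-t\bar cS}v\rangle$ decreases to $0$ as $t\to\infty$.

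Let $I=(\lambda,\lambda')$ have endpoints in $\Sigma_+$, and suppose $E(I)\ne0$. Apply Lyapunov's argument to the compressions of $Q_\lambda$ and $Q_{\lambda'}$ to $E(I)\mathcal H$. It shows that the compression $Y_I$ of $Y$ satisfies
\begin{equation}\label{e:mono}
 \mu_\lambda\preceq Y_I\preceq\mu_{\lambda'}.
\end{equation}
Consequently, with $d_I=\mu_{\lambda'}-\mu_\lambda\geq0$,
\begin{equation}\label{e:Qsmall}
 \langle Q_\lambda v,v\rangle\le(\lambda'-\lambda)\,d_I\,\|v\|^2\qquad(v\in E(I)\mathcal H).
\end{equation}

Given $n$, cover $\Sigma_+$ by at most $n$ closed intervals with disjoint interiors, endpoints in $\Sigma_+$ and lengths at most $h=2\|X\|/n$. List, from left to right, those interiors $I_1,I_2,\dots$ for which $E(I_j)\ne0$. The interval between $I_j$ and $I_{j+2}$ contains $I_{j+1}$, so \eqref{e:mono} applies to it as well. Summing over odd and even $j$ separately gives $\sum_jd_{I_j}\le4\|Y\|$.

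A vector $v\in E(\Sigma_+)\mathcal H$ is the orthogonal sum of the vectors $v_j=E(I_j)v$ and of eigenvectors at the endpoints. By \eqref{e:Delta} and \eqref{e:Qsmall},
\[
 \|\Delta v\|\le M\sum_j\big((hd_{I_j})^{1/2}+h\big)\|v_j\|\le M\big((4\|Y\|h)^{1/2}+h\sqrt n\big)\|v\|.
\]
The right-hand side tends to $0$ as $n\to\infty$.

Thus $\Delta E(\Sigma)=0$. This means that $YE(\Sigma)$ commutes with $X$, and hence with $E(\Sigma)$. The lemma follows.
\end{proof}

\begin{theorem}\label{t:approx}
Suppose $\F=\R$ or $i[A_1,A_2]$ is zero or indefinite. If a symmetric matrix-valued free polynomial $p$ is positive semidefinite on $W^\Gamma(A)$, then $p(A)\succeq0$. In particular, $\cR_A$ is reflexive.
\end{theorem}

The plan of perturbing first to make room and then approximating by matrices has a precedent in the work of Exel and Eilers on the soft torus \cite{Ex,EE}.

\begin{proof}
Every finite-dimensional representation of $C^*(A)$ sends $A$ into $W^\Gamma(A)$. By \eqref{e:deg}, this settles the degenerate case. So assume $A$ is nondegenerate. Then Lemma~\ref{l:split} applies. The restriction of $A$ to $E(\Sigma)\mathcal H$ commutes, so $p$ is positive semidefinite there.

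The projections $P_k=E(\{\lambda\mid\operatorname{dist}(\lambda,\Sigma)\ge1/k\})$ increase strongly to $1-E(\Sigma)$. It therefore suffices to prove $p(X,Y)\succeq0$ for the compression $(X,Y)$ of $A$ to a nonzero space $\mathcal K=P_k\mathcal H$.

Put $\cA=C^*(X,Y)$. Since $\mathcal K$ reduces $A_1$, we have $\Gamma(X,Y)\in J(\cA)$. A character $\chi$ of $\cA$ has $\chi(X)\in\sigma(A_1)\setminus\Sigma$ and $|\chi(Y)|\le\|A_2\|$, so $(\chi(X),\chi(Y))$ is not critical. By Theorem~\ref{t:pert}, we may replace $(X,Y)$ by a strict pair in $\cA$.

An interior point of $J(\cA)$ is a proper convex combination of $\omega_01$ and a point of $J(\cA)$. It is therefore interior to $J(B(\mathcal K))$ as well. After one more small perturbation, we may assume that $X$ has finite spectrum and that $\Gamma(X,Y)\in J(B(\mathcal K))$.

Now every finite subset of $\mathcal K$ lies in a finite-dimensional subspace reducing $X$. The compression of $(X,Y)$ to such a subspace belongs to $W^\Gamma(A)$, and these compressions converge strongly to $(X,Y)$. Hence $p(X,Y)\succeq0$. The last assertion follows from Lemma~\ref{l:bidual}(a).
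\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}(a)]
Sufficiency is Theorem~\ref{t:approx}. Suppose $i[A_1,A_2]$ is semidefinite and nonzero. For $(X,Y)\in W^\Gamma(A)$, the matrix $i[X,Y]$ is semidefinite with trace zero, so it vanishes. Thus $\tau_A$ has a kernel. The bidual has smaller dimension than $\cR_A$, and the two are not isomorphic by any map.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:op}]
Let $A$ be the direct sum of a given operator solution and a noncommuting matrix solution. Then $i[A_1,A_2]$ is indefinite. Since ucp maps preserve \eqref{e:BMI}, the set $W^{\Gamma_\C}(A)$ consists of matrix solutions. Apply Theorem~\ref{t:approx}.
\end{proof}

\section{Duality for convex sets}\label{s:sets}

\begin{theorem}\label{t:sets}
Let $\bK$ be a closed and bounded $\Gamma_\F$-convex set.
\begin{enumerate}[label=\rm(\alph*)]
\item Every irreducible pair of size at least two in $\bK^{**}$ lies in $\bK$.
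\item Suppose $s\in K_1^{**}\setminus K_1$. Then $K_1$ is contained in the union of two opposite open quadrants with vertex $s$, and it meets both. Moreover, $\F=\C$ and $\bK$ is not closed under conjugation.
\end{enumerate}
\end{theorem}

Each element of $\bK^{**}$ is unitarily equivalent to a direct sum of irreducible elements of $\bK^{**}$. So Theorem~\ref{t:sets} implies Theorem~\ref{t:B}(b), and it shows that all closed and bounded $\Gamma_\R$-convex sets are reflexive. Corollary~\ref{c:sep} then follows from Lemma~\ref{l:bidual}(b) and the Effros--Winkler theorem.

\begin{proof}[Proof of Theorem~\ref{t:sets}(a)]
Let $A=A_{\bK}$. Suppose first that $A$ is degenerate. By \eqref{e:deg}, the irreducible elements of $\bK$ have size at most two, so $\matco\Gamma(\bK)=\matco\Gamma(K_2)$. At level $n$, this hull is a slice of the convex hull of the compact set
\[
 \{(V^*V,V^*\Gamma(X)V)\mid X\in K_2,\ V\in M_{2,n},\ \operatorname{tr}V^*V=n\},
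\]
obtained by setting the first coordinate equal to $I_n$. It is therefore closed. By \eqref{e:hull} and Lemma~\ref{l:bidual}(b), $\bK$ is reflexive, and there is nothing to prove in (a) or (b).

Now let $A$ be nondegenerate. By Lemma~\ref{l:bidual}(b), $J(M_n)$ is the closure of the convex set $(\matco\Gamma(\bK))_n$, so the two have the same interior. By \eqref{e:hull},
\begin{equation}\label{e:strict}
 \text{every strict pair in $M_n$ belongs to $K_n$.}
\end{equation}
An irreducible pair of size $n\ge2$ generates $M_n$, which has no characters. Theorem~\ref{t:pert} and the closedness of $K_n$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sets}(b)]
As just noted, $A=A_{\bK}$ is nondegenerate. The span of $\gamma_0,\dots,\gamma_r$ is invariant under translations, sign changes and the interchange of $x$ and $y$. In particular, we may assume $s=0$.

By \eqref{e:strict} and Theorem~\ref{t:pert} with $\cA=\C$, the point $0$ is critical, with some constant $c$. If $\F=\C$, then $i[A_1,A_2]$ is a nonzero direct sum of traceless matrices, so it is indefinite. Hence $\re c\neq0$, and $\im z$ takes both signs on $\Omega$. For either $\F$, after changing the sign of $y$ if necessary, we may assume $\re c>0$.

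Let
\[
 D=\{(x,y,z)\in\Omega\mid z\in\R\},\qquad D^\circ=D\cap\intr\Omega .
\]
Then $D^\circ$ is dense in $D$, and $z>0$ on $D^\circ$. Every point of $\Omega$ lies within $O(|\im z|)$ of $D$, as one sees by mixing it with a fixed point where $\im z$ has the opposite sign.

By \eqref{e:strict}, there is a ball $U$ about $0$ such that $z-xy$ has no zero on the convex set $D^\circ\cap U$. This function is positive at $t\omega$ for $\omega\in D^\circ$ and small $t>0$. Therefore
\begin{equation}\label{e:above}
 z\ge0\ \text{ on }D,\qquad z\ge xy\ \text{ on }D\cap U.
\end{equation}

Choose a state $\rho$ of $C^*(A)$ that gives the point $0\in\Omega$. Let $(X,Y)$ be the image of $A$ in the GNS representation, with cyclic unit vector $\xi$. Put $a=X\xi$ and $b=Y\xi$. Both are orthogonal to $\xi$. Also $\langle a,b\rangle=0$ if $\F=\C$, while $\re\langle a,b\rangle=0$ and $c=1$ if $\F=\R$. Since $\re(cXY)\succeq0$ has expectation zero at $\xi$,
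\begin{equation}\label{e:null}
 cXY\xi+\bar cYX\xi=0.
\end{equation}

\smallskip
\emph{Claim 1: $a\ne0$ and $b\ne0$.}
Suppose $a=0$. Convex combinations of vector states of elements of $\bK$ are weak$^*$ dense in the state space of $C^*(A)$, and $\bK$ is closed under direct sums. So there are $(X_k,Y_k)\in\bK$, unit vectors $\xi_k$ and numbers $\varepsilon_k\downarrow0$ with
\[
 \|X_k\xi_k\|\le\varepsilon_k^2,\qquad\langle Y_k\xi_k,\xi_k\rangle\to0.
\]
The vector $\xi_k$ is within $\varepsilon_k$ of the spectral subspace of $X_k$ for $[-\varepsilon_k,\varepsilon_k]$. Compressing to that subspace, we may assume $\|X_k\|\to0$.

Now compress to eigenvectors for the least and the greatest eigenvalue of $Y_k$, and pass to a subsequence. This produces $(0,\mu_\pm)\in K_1$ with $\mu_-\le0\le\mu_+$. Every subspace reduces the first coordinate of $(0,\mu_-)\oplus(0,\mu_+)$, so $0\in K_1$, a contradiction. The case $b=0$ is symmetric.

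\smallskip
\emph{Claim 2: $K_1$ misses both axes.}
Consider the vectors $\xi_t=\xi+t\bar ca$ for real $t$. The coefficient of $t$ in $\langle XY\xi_t,\xi_t\rangle$ is $c\langle XY\xi,a\rangle+\bar c\langle Ya,a\rangle$, which vanishes by \eqref{e:null}. Hence the states of these vectors give points of $\Omega$, and then also points of $D$, of the form
\[
 (\kappa t,0,0)+O(t^2),\qquad\kappa=2\|a\|^2\re c>0.
\]
Suppose $(0,y_0)\in K_1$, so that $y_0\ne0$. Mix these points with $(0,y_0,0)\in D$, giving the latter a small fixed weight $\eta>0$. For small $t$ we obtain points of $D\cap U$ with
\[
 xy=\eta(1-\eta)\kappa y_0t+O(t^2),\qquad z=O(t^2).
\]
This contradicts \eqref{e:above} when $y_0t>0$. The other axis is treated in the same way.

\smallskip
By \eqref{e:above} and Claim 2, the compact set $K_1$ lies in $\{xy>0\}$. If $(X',Y')\in\bK$, each eigenvalue of $X'$ is the first coordinate of a point of $K_1$, and likewise for $Y'$. Thus $A_1$ and $A_2$ are invertible. If $K_1$ lay in one quadrant, $A_1$ would be definite, which is incompatible with $\rho(A_1)=0$. This proves the first assertion.

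Finally, suppose $\F=\R$ or $\bK$ is closed under conjugation. In the latter case $\Omega$ is invariant under $z\mapsto\bar z$. In both cases, $(x,y,\re z)\in D$ whenever $(x,y,z)\in\Omega$. So $S=\re(XY)\succeq0$ and $S\xi=0$. Applying \eqref{e:above} to the state of $\xi+tw$ and letting $t\to0$ gives
\begin{equation}\label{e:second}
 \langle Sw,w\rangle\ge4\re\langle w,a\rangle\,\re\langle w,b\rangle\qquad\text{for every vector }w.
\end{equation}
Let $u=X^{-1}\xi$. Then $\langle u,a\rangle=1$ and
\[
 \beta:=\langle Su,u\rangle=\re\langle Yu,\xi\rangle=\re\langle u,b\rangle .
\]
Thus $\beta\ge0$, while \eqref{e:second} gives $\beta\ge4\beta$. So $\beta=0$ and $Su=0$. With $w=tu+b$, inequality \eqref{e:second} becomes $\langle Sb,b\rangle\ge4t\|b\|^2$ for all real $t$. This contradicts $b\ne0$.
\end{proof}

\begin{remark}\label{r:open}
By Theorem~\ref{t:sets}(a), every closed and bounded $xy$-convex set is determined by $\widehat{\bK}$ together with $K_1$. It consists of those pairs in $\bK^{**}$ whose one-dimensional direct summands all lie in $K_1$. We do not know whether a point $s$ as in Theorem~\ref{t:sets}(b) can occur.
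\end{remark}

\section{Failure of duality}\label{s:fail}

The two constructions below were suggested by examples in \cite[\S2.3]{KMS}, one with compact operators and one with bounds on spectral blocks. The second of those serves a different purpose there.

\begin{proof}[Proof of Theorem~\ref{t:C}]
After changing the sign of the given form $q$ if necessary, choose linearly independent $e,e'\in\R^g$ and $\varepsilon\ge0$ such that $\iota(X,Y)=Xe+Ye'$ satisfies
\[
 q(\iota(X,Y))=\varepsilon X^2+Y^2.
\]
Suppose a ucp map $\varphi$ on $C^*(X,Y)$ sends $\Gamma(\iota(X,Y))$ to $\Gamma(\iota(\varphi(X),\varphi(Y)))$. Then
\[
 \varepsilon\big(\varphi(X^2)-\varphi(X)^2\big)+\big(\varphi(Y^2)-\varphi(Y)^2\big)=0.
\]
Both terms are positive semidefinite by the Schwarz inequality. Hence $Y$ lies in the multiplicative domain of $\varphi$ \cite[Theorem 3.18]{Pau}. In particular, if $(\iota(X,Y),V)$ is a $\Gamma$-pair, then the range of $V$ reduces $Y$.

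(a) On $L^2[0,1]$, let $Y$ be multiplication by the variable and let $X$ be the projection onto the constants. Put $A=\iota(X,Y)$. By Arveson's extension theorem \cite[Theorem 7.5]{Pau}, each point of $W^\Gamma(A)$ comes from a matrix-valued map $\varphi$ as above. If $h$ is real, continuous and equal to $1$ on the finite spectrum of $\varphi(Y)$, then
\[
 \|\varphi(X)\|=\|\varphi(h(Y)Xh(Y))\|\le\int_0^1h^2.
\]
The integral can be made arbitrarily small. So $\tau_A$ annihilates $X\in\cR_A$.

(b) For a finite set $F=\{\lambda_1<\dots<\lambda_m\}\subseteq\R$, let
\[
 \nu(F)=\sum_{j<m}\sqrt{\lambda_{j+1}-\lambda_j}.
\]
This quantity increases with $F$. Let $\bK$ consist of the matrix pairs $(X,Y)$ of contractions such that
\begin{equation}\label{e:K}
 \|E_Y(F)XE_Y(F)\|\le\nu(F)\qquad\text{for all finite }F\subseteq\R,
\end{equation}
where $E_Y$ is the spectral measure of $Y$. It suffices to impose \eqref{e:K} for $F\subseteq\sigma(Y)$.

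The set $\bK$ is stable under direct sums, unitary similarity, conjugation and compression to subspaces reducing $Y$. Hence $\iota(\bK)$ is $\Gamma$-convex. Also $K_1=\{0\}\times[-1,1]$.

To see that $K_n$ is closed, let $(X_k,Y_k)\to(X,Y)$ with $(X_k,Y_k)\in K_n$. The eigenvalues of $Y_k$, listed in increasing order with multiplicity, converge to those of $Y$. Given $F\subseteq\sigma(Y)$, let $F_k$ consist of those whose limits lie in $F$. Then $E_{Y_k}(F_k)\to E_Y(F)$ and $\nu(F_k)\to\nu(F)$, so \eqref{e:K} passes to the limit.

Finally, let $\mathbf 1\in\C^{k+1}$ be the all-ones vector, and set
\[
 X_k=\frac1k(\mathbf 1\mathbf 1^*-I),\qquad Y_k=\frac1{k^2}\operatorname{diag}(0,1,\dots,k).
\]
If $F\subseteq\sigma(Y_k)$ has $m\geq1$ elements, the left side of \eqref{e:K} equals $(m-1)/k$, which is at most $\nu(F)$. So $(X_k,Y_k)\in\bK$. Since $X_k\mathbf 1=\mathbf 1$ and $\|Y_k\|\to0$, the compressions of $\Gamma(\iota(X_k,Y_k))$ to $\C\mathbf 1$ converge to $\Gamma(\iota(1,0))$. By Lemma~\ref{l:bidual}(b), $\iota(1,0)$ lies in $\iota(\bK)^{**}$, but it does not lie in $\iota(\bK)$.
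\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
If (iii) holds, we may assume $\Gamma=\Gamma_\R$. Then (i) and (ii) follow from Theorems~\ref{t:approx} and~\ref{t:sets}.

If (iii) fails, then either $g=2$ and $q$ is semidefinite, or $g\ge3$. In both cases a diagonalization of $q$ has two entries that are not both zero and do not have opposite signs. By Theorem~\ref{t:C}, both (i) and (ii) fail.
\end{proof}

\begin{thebibliography}{JKMMP}

\bibitem[EW]{EW} E.~G. Effros, S. Winkler, \emph{Matrix convexity: operator analogues of the bipolar and Hahn--Banach theorems}, J. Funct. Anal. 144 (1997), 117--152.

\bibitem[EE]{EE} S. Eilers, R. Exel, \emph{Finite dimensional representations of the soft torus}, arXiv:math/9810165.

\bibitem[Ex]{Ex} R. Exel, \emph{The soft torus II: a variational analysis of commutator norms}, arXiv:funct-an/9212004.

\bibitem[HM]{HM} J.~W. Helton, S. McCullough, \emph{Every convex free basic semi-algebraic set has an LMI representation}, Ann. of Math. 176 (2012), 979--1013.

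\bibitem[IVW]{IVW} A. Islam, J. Vol\v ci\v c, H.~J. Woerdeman, \emph{Positivity of hereditary quadratic nc polynomials and $x^*x$-convex domains}, arXiv:2610.14053.

\bibitem[JKMMP]{JKMMP} M. Jury, I. Klep, M.~E. Mancuso, S. McCullough, J.~E. Pascoe, \emph{Noncommutative partial convexity via $\Gamma$-convexity}, J. Geom. Anal. 31 (2021), 3137--3160.

\bibitem[KM\v S]{KMS} I. Klep, S. McCullough, T. \v Strekelj, \emph{Duality, extreme points and hulls for noncommutative partial convexity}, arXiv:2412.13267.

\bibitem[Lo]{Lo} T.~A. Loring, \emph{From matrix to operator inequalities}, arXiv:0902.0102.

\bibitem[Ma]{Ma} B. Magajna, \emph{A transitivity theorem for algebras of elementary operators}, Proc. Amer. Math. Soc. 118 (1993), 119--127.

\bibitem[Pas]{Pas} J.~E. Pascoe, \emph{Mathematical koans and Cartan convexity: $\Gamma$-convex hulls and butterfly realizations}, arXiv:2609.02714.

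\bibitem[Pau]{Pau} V. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.

\bibitem[Pu]{Pu} C.~R. Putnam, \emph{Commutation Properties of Hilbert Space Operators and Related Topics}, Springer, 1967.

\bibitem[\v S1]{S1} T. \v Strekelj, \emph{Kadison duality for partially convex sets}, arXiv:2605.03709.

\bibitem[\v S2]{S2} T. \v Strekelj, \emph{Kadison duality for biaffinely convex sets}, arXiv:2610.28206.

\bibitem[WW]{WW} C. Webster, S. Winkler, \emph{The Krein--Milman theorem in operator convexity}, Trans. Amer. Math. Soc. 351 (1999), 307--322.

\end{thebibliography}

\end{document}
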